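# EXACT MINIMAX RISK OF MULTISTAGE CHANGE-POINT ESTIMATION

Claude

*Autonomous unpublished manuscript*

A jump in a regression model is to be located from $n$ responses, collected in $P$ stages at covariate values chosen by the experimenter. Lan, Banerjee and Michailidis obtained the rate $n^{P-1+\gamma}$, for fixed $P$ and any $\gamma<1$, under an exponential moment condition. We determine the minimax risk, including its constant, for every power loss, every pair of distinct response distributions and every number of stages $P=o(n)$. For $P=o(\sqrt n)$, the minimax $r$th moment of the error is asymptotic to $A^{P-1}B(P/n)^{Pr}$, where $B$ is the one-stage constant and $A$ is an explicit moment of a likelihood ratio process. For fixed $P\ge2$, the same risk is attained without knowing the regression function or the error distribution. We also obtain asymptotically exact confidence intervals and a limit distribution at rate $n^P$.

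*AMS subject classifications.* 62C20, 62L05, 62F12.

*Key words and phrases.* Adaptive sampling, change-point, minimax constant, multistage design.

**1. Introduction.** Suppose that a regression function on $[0,1]$ has a single jump and that responses are costly. If all $n$ covariate values are fixed in advance, the jump can be located to within order $1/n$. An experimenter who works in stages can do much better by concentrating the later measurements near the jump.

Lan, Banerjee and Michailidis (2009) study a procedure that samples uniformly from a shrinking window around the latest least squares estimate. For errors with an exponential moment, they prove that two stages give the rate $n^{1+\gamma}$ for any $\gamma<1$, and they identify the limit law. They also state the rate $n^{P-1+\gamma}$ for $P$ stages and derive an approximate efficiency formula. Hall and Molchanov (2003) had earlier studied successive refinement of an interval, with the option of backtracking. Mallik, Banerjee and Michailidis (2014) give a general theory of multistage M-estimation. In window procedures, each window must be wider than the error of the preceding estimate by a factor tending to infinity, or it misses the jump with nonvanishing probability. That factor is lost in the rate.

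The purpose of this paper is to find exactly what $P$ stages can achieve. We obtain (i) the minimax risk over all $P$-stage procedures, up to a factor $1+o(1)$, whenever $n/P\to\infty$ and with no condition on the noise; (ii) for fixed $P$, a procedure that attains this risk when the model is unknown; and (iii) inference at the rate $n^P$. The window is replaced by a design whose density is essentially a fractional power of the likelihood.

The problem differs from fully sequential search, where each response is seen before the next point is chosen. There the error is exponentially small [Horstein (1963), Burnashev and Zigangirov (1974)]. Gretta and Price (2023) give sharp query bounds for noisy binary search. Lazzaro and Pike-Burke (2025) bound the error probability for an unknown step function up to constants in the exponent, and Graf and Thuot (2026) treat several jumps. These results do not give the risk for a prescribed number of stages. We know of no earlier determination of the minimax constant, even for two stages.

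Several ingredients are borrowed. The function $G_m(w)$ below is that of Gallager (1965), whose link with Rényi entropy is due to Arimoto (1977). Tracking an entropy through the successive queries follows Jedynak, Frazier and Sznitman (2012), who take Shannon entropy itself as the loss. The exponent $1/(1+r)$ is familiar from quantization [Zador (1982)], and mixtures over switching times from online prediction [Herbster and Warmuth (1998)]. The main work here lies in passing from entropy to distance without losing a constant factor over an unbounded number of stages.

Section 2 treats a single stage and defines the constants. Section 3 establishes the minimax risk. Section 4 deals with unknown models and confidence intervals, and Section 5 lists what remains open. The remaining proofs are in the Appendix.

**2. The classical problem.** Let $d\in[0,1)$ be the change-point. The response at $x\in[0,1]$ is drawn, independently of the past, from

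$$F_-\ \text{ if } x\le d,\qquad F_+\ \text{ if } x>d. \tag{1}$$

Here $F_-\ne F_+$ are arbitrary distributions, taken as known until Section 4. In the step function (stump) regression model, they are two translates of the error distribution.

A *$P$-stage procedure* chooses the number and positions of the points of each stage from the earlier responses and auxiliary randomness. It uses at most $n$ points in all. For fixed $r>0$, put $s=1/(1+r)$ and

$$R_{n,P}=\inf\ \sup_{d\in[0,1)}E_d|\hat d-d|^r,$$

where the infimum is over all such procedures and estimators. We write $\bar E$ for expectation when $d$ is uniform on $[0,1)$. Constants $C$ depend only on $r$ and $F_\pm$.

*The likelihood ratio process.* Let $f_\pm$ be the densities with respect to $\nu=(F_-+F_+)/2$, and let $dy$ denote integration with respect to products of $\nu$. Put $\rho=\int\sqrt{f_-f_+}\,dy<1$. For independent $Y_l\sim F_+$ and $Y_{-l}\sim F_-$, $l\ge1$, set $L_0=1$ and

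$$L_i=\prod_{l=1}^i\frac{f_-}{f_+}(Y_l),\qquad L_{-i}=\prod_{l=1}^i\frac{f_+}{f_-}(Y_{-l}),\qquad i\ge1.$$

By Hölder's inequality,

$$EL_i^t\le\rho^{2\min(t,1-t)|i|},\qquad 0<t<1. \tag{2}$$

Define

$$\Xi=\sum_{i\in\mathbb Z}L_i^s,\qquad A=E\,\Xi^r.$$

By (2) and Minkowski's inequality, $\Xi$ has finite moments of all orders below $1+r$.

*One stage of sampling.* Points $x_1\le\dots\le x_m$ divide $[0,1)$ into *cells* $[x_k,x_{k+1})$, $0\le k\le m$, with $x_0=0$ and $x_{m+1}=1$. If $d$ lies in cell $k$, the responses have density

$$p_k(y)=\prod_{i\le k}f_-(y_i)\prod_{i>k}f_+(y_i),$$

and $(p_i/p_k)_i$ is distributed as $(L_{i-k})_i$. With $\phi_k=p_k^s$, it follows that, for $w_i\ge0$ and $0<t\le1$,

$$\int\phi_k^t\Big(\sum_iw_i\phi_i\Big)^{1+r-t}dy=E\Big(\sum_iw_iL_{i-k}^s\Big)^{1+r-t}. \tag{3}$$

Let

$$G_m(w)=\int\Big(\sum_{k=0}^mw_k\phi_k\Big)^{1+r}dy,$$

and let $G_m$ be the minimum of this convex function over probability vectors $w$.

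PROPOSITION 1. *The sequence $G_m$ is nonincreasing, and*

$$A(m+c)^{-r}\le G_m\le A(m+1)^{-r}, \tag{4}$$

*where $c$ depends only on $r$ and on an upper bound $\rho_0<1$ for $\rho$. A minimizing $w$ satisfies $\max_kw_k\le A^{1/r}/(m+1)$ and*

$$E\Big(\sum_iw_iL^s_{i-k}\Big)^r=G_m\qquad\text{whenever }w_k>0. \tag{5}$$

Next, let $b_m$ be the infimum of $\bar E|\hat d-d|^r$ over one-stage procedures with $m$ points, and put

$$B=\sup_{K\ge0}(K+1)^rb_K.$$

PROPOSITION 2. (a) *We have $0<B<\infty$ and $m^rR_{m,1}\to B$. For all integers $K\ge0$ and $\ell\ge1$,*

$$(K+1)^rb_K\le B\le(K+\ell)^r\Big(b_K+2\sum_{i\ge1}(i+1)^r\rho^{\ell i}\Big). \tag{6}$$

(b) *Let $h\ge0$ be constant on each of $J$ disjoint intervals and zero elsewhere. For every $K$, every one-stage procedure with $m$ points satisfies*

$$\bar E\big[h(d)^{1+r}|\hat d-d|^r\big]\ge b_K\Big(\frac m{K+1}+J\Big)^{-r}\Big(\int h\Big)^{1+r}.$$

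(c) *On pairs $(F_-,F_+)$ with $\rho\le\rho_0<1$, the constants $A$ and $B$ are bounded and uniformly continuous in total variation.*

**3. The multistage problem.** Put

$$G_{n,P}=\min\{G_{m_1}\cdots G_{m_P}:m_1+\dots+m_P\le n\}.$$

THEOREM 1. *Let $F_-\ne F_+$ and $r>0$. As $n/P\to\infty$,*

$$R_{n,P}=\Big(\frac BA+o(1)\Big)G_{n,P}. \tag{7}$$

*In particular, if $P=o(\sqrt n)$, then*

$$R_{n,P}\sim A^{P-1}B\,(P/n)^{Pr}. \tag{8}$$

Formula (8) follows from (7), because (4) and the arithmetic–geometric mean inequality give

$$A^P(n/P+c)^{-Pr}\le G_{n,P}\le A^P(n/P)^{-Pr}.$$

REMARK. For $P=o(\sqrt n)$, the best efficiency of $P$ stages relative to one does not involve $B$:

$$\Big(\frac{R_{n,1}}{R_{n,P}}\Big)^{1/r}\sim\frac{n^{P-1}}{P^PA^{(P-1)/r}}.$$

The approximation of Lan, Banerjee and Michailidis (2009, Section 4.2) has this form, with each factor $A^{1/r}$ replaced by a window width $2C_\zeta$. That width diverges as the chance of missing the jump tends to zero.

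REMARK. For absolute error, $A=(1+\rho)/(1-\rho)$ and $G_m(w)=\sum_{i,k}w_iw_k\rho^{|i-k|}$. Weights proportional to $(1,1-\rho,\dots,1-\rho,1)$ equalize the partial derivatives, which gives $G_m=A/(m+A)$. Thus, if $P$ divides $n$ and $n/P\to\infty$,

$$R_{n,P}\sim\frac BA\Big(1+\frac n{AP}\Big)^{-P}\qquad(r=1).$$

This shows that the range $P=o(\sqrt n)$ in (8) cannot be enlarged. For normal errors with signal-to-noise ratio $\Delta$, summing geometric series gives

$$A=\coth(\Delta^2/16)\quad(r=1),\qquad A=\frac{1+4a+a^2}{(1-a)^2},\ \ a=e^{-\Delta^2/9}\quad(r=2).$$

3.1. *Proof of the lower bound.* We begin with two facts about allocations.

LEMMA 3.1. *Fix $M$. If $n/P$ is large enough, then $\prod_jG_{m_j\vee M}\ge G_{n,P}$ whenever $\sum_jm_j\le n$. Moreover, some allocation attaining $G_{n,P}$ has $n/(CP)\le m_j\le Cn/P$ for all $j$.*

Let $h\ge0$ be a step function on $[0,1)$, given together with a finite partition into intervals $I=[a,b)$ on which it is constant. We call these intervals *pieces*. The function $h^{1+r}$ plays the role of an unnormalized prior. Define

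$$V(h)=\Big(\int h\Big)^{1+r},\qquad H(h)=\Big(\int h\Big)^{r+1/2}\sum_I\Big(\int_Ih\Big)^{1/2}.$$

The ratio $H/V$ measures how fragmented $h$ is. If the pieces are intersected with a partition into $N$ intervals, at most $2N$ of the resulting pieces $I'$ are new. The Cauchy–Schwarz inequality then gives

$$\sum_{I'}\Big(\int_{I'}h\Big)^{1/2}\le\sum_I\Big(\int_Ih\Big)^{1/2}+\Big(2N\int h\Big)^{1/2}. \tag{9}$$

A stage of sampling replaces $h$ by $h\Phi$, where $\Phi$ equals $\phi_k(y)$ on cell $k$.

LEMMA 3.2. *There is a constant $C_1$ with the following property. For every $h$ and every design with $m\ge1$ points, $h\Phi$ is a finite sum of step functions $g_l$ with disjoint supports such that*

$$\int\sum_lV(g_l)\,dy\ge G_mV(h),\qquad\int\sum_lH(g_l)\,dy\le C_1G_m\big(m^{-1/2}H(h)+V(h)\big).$$

Both lemmas are proved in the Appendix. Now consider procedures with $i$ stages whose sizes $m_j$ are at least $M$ but are otherwise unrestricted. Over this class, let

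$$\mathcal R_i(h)=\inf\bar E\bigg[\frac{h(d)^{1+r}|\hat d-d|^r}{G_{m_1}\cdots G_{m_i}}\bigg].$$

Any procedure can be padded with ignored observations so that each stage has at least $M$ points. Hence Lemma 3.1 gives $R_{n,P}\ge G_{n,P}\mathcal R_P(1)$ for large $n/P$.

To bound $\mathcal R_1$, restrict $h$ to the pieces that carry at least a fraction $\eta$ of $\int h$. There are at most $1/\eta$ of these. The other pieces together carry a fraction at most $\eta^{1/2}H(h)/V(h)$. By Proposition 2(b), the weighted risk with $m$ points is at least

$$b_K\Big(\frac m{K+1}+\frac1\eta\Big)^{-r}\big(V(h)-(1+r)\eta^{1/2}H(h)\big).$$

After division by $G_m$, the coefficient of the last bracket tends to $(K+1)^rb_K/A$ as $m\to\infty$. Given a small $\varepsilon>0$, we can therefore choose $K$, then $\eta$, then $M\ge4C_1^2$, so that

$$\mathcal R_1\ge(B/A-\varepsilon)V-\varepsilon H.$$

Suppose that $\mathcal R_i\ge aV-a'H$ with $a,a'\ge0$. In a procedure with $i+1$ stages, condition on the first design and its responses $y$. The remaining stages face the weight $(h\Phi)^{1+r}=\sum_lg_l^{1+r}$. Apply the bound to each $g_l$ and integrate over $y$. Lemma 3.2 gives

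$$\mathcal R_{i+1}\ge(a-C_1a')V-(a'/2)H.$$

The losses form a geometric series, and $V(1)=H(1)=1$. Thus $\mathcal R_P(1)\ge B/A-(2+2C_1)\varepsilon$ for every $P$, which proves the lower bound in (7). □

3.2. *Proof of the upper bound.* Propositions 1 and 2(a) settle $P=1$, so let $P\ge2$. Write $m=n/P$, take the optimal allocation of Lemma 3.1, and put $\Pi_j=G_{m_1}\cdots G_{m_j}$.

A design that follows the likelihood exactly may put no points in a deep valley between two distant peaks. To guard against this, we mix in a little of the envelope

$$\bar\phi_k=\max_i\phi_ie^{-\kappa|i-k|}.$$

To choose $\kappa$, let $T=\max\{|i|:L_i^s\ge e^{-\kappa|i|}\}$. By (2), the inequality in this definition holds at $i$ with probability at most $(\rho e^{\kappa(1+r)/2})^{|i|}$. By Hölder's inequality, we can therefore fix $\kappa>0$ so small that

$$E\big(e^{\kappa T}\Xi\big)^{r+1/2}<\infty. \tag{10}$$

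Let $\Phi_j$ and $\bar\Phi_j$ equal $\phi_k$ and $\bar\phi_k$, respectively, on cell $k$ of stage $j$. Put $e_0=1$ and $e_j=\Phi_1\cdots\Phi_j$, so that $e_j^{1+r}$ is the likelihood. For a small fixed $\theta>0$, define

$$h_j=\sum_{l=0}^P\theta^{P-l}\,e_{l\wedge j}\prod_{l<i\le j}\bar\Phi_i,\qquad S_j=\int h_j. \tag{11}$$

Then $h_j\ge e_j$ and $h_{j-1}\Phi_j\le h_j\le h_{j-1}\bar\Phi_j$. The pieces of $h_j$ are the intervals cut out by the first $j$ designs.

The function $h_j$ is positive everywhere unless all the $\phi_k$ vanish at some stage. Such data have probability zero for every $d$ and contribute nothing to the integrals below. Put $\tau=(\log m)/m$.

- Step 1. At stage $j<P$, place $m_j$ points so that the cells carry fractions $w_k$ of $S_{j-1}$, where $w$ attains $G_{m_j}$. At stage $P$, do the same with only $\lceil\theta m_P\rceil$ points. These points define $e_P$ and $h_P$. Let $\xi$ maximize $e_P$.

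- Step 2. Let $Q(x)=S_{P-1}^{-1}\int_0^xh_{P-1}$. With the other points of stage $P$, run an asymptotically minimax one-stage procedure on the scale $Q$. It gives an estimate $\hat u\in[0,1]$ of $Q(d)$.

- Step 3. Put $\hat W=S_{P-1}/e_{P-1}(\xi)$. If $[\xi-2\tau\hat W,\xi+2\tau\hat W]$ lies in one piece of $h_{P-1}$, let $\hat d$ be the point of $[\xi-\tau\hat W,\xi+\tau\hat W]$ nearest to $Q^{-1}(\hat u)$. Otherwise let $\hat d=\xi$.

Write $W_j=S_j/e_j(d)$, $W=W_{P-1}$ and $\Gamma=|\xi-d|$. Let $\delta_j$ be the distance from $d$ to the nearer end of its piece of $h_j$. The next two lemmas are proved in the Appendix.

LEMMA 3.3. *For small $\theta$, large $m$ and all $j<P$,*

$$\int V(h_j)\,dy\le(1+C\theta)\Pi_j,\qquad\int H(h_j)\,dy\le C\Pi_j.$$

*The integrals are over the responses of the first $j$ stages.*

LEMMA 3.4. *For small fixed $\theta$, $\bar E[\Gamma^r1(\Gamma>\tau W)]=o(G_{n,P})$ as $m\to\infty$.*

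We always have $|\hat d-d|\le2\Gamma+\tau W$. Indeed, in the first case of Step 3, either $d$ is in the piece of $\xi$ and $\hat W=W$, or $\Gamma\ge2\tau\hat W$.

On the event $\{\Gamma\le\tau W,\ \delta_{P-1}>3\tau W\}$, the first case applies and the smaller interval contains $d$. On that interval $Q$ is linear with slope at least $1/W$, so $|\hat d-d|\le W|\hat u-Q(d)|$. Therefore

$$|\hat d-d|^r\le W^r|\hat u-Q(d)|^r+C\,\Gamma^r1(\Gamma>\tau W)+C(\tau W)^r1(\delta_{P-1}\le3\tau W). \tag{12}$$

Lemma 3.4 handles the second term. For the third, the data of the first $P-1$ stages have density $e_{P-1}(d)^{1+r}$, so

$$\begin{aligned}\bar E\big[W^r1(\delta_{P-1}\le3\tau W)\big]&\le\int S_{P-1}^r\sum_I\min\Big(\int_Ih_{P-1},\,6\tau S_{P-1}\Big)dy\\&\le\sqrt{6\tau}\int H(h_{P-1})\,dy.\end{aligned}$$

Since $\tau^{r+1/2}=o(m^{-r})$, Lemma 3.3 shows that the third term also has $\bar E$-expectation $o(G_{n,P})$.

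For the first term, the cell containing $d$ always has positive weight. So (5) and $h_j\ge h_{j-1}\Phi_j$ give $E_dW^r\ge\Pi_{P-1}$ for every $d$. In the other direction,

$$\bar EW^r=\int S_{P-1}^r\Big(\int e_{P-1}\Big)dy\le(1+C\theta)\Pi_{P-1}.$$

Given the first $P-1$ stages, $|\hat u-Q(d)|^r$ has mean at most $(B+o(1))((1-\theta)m_P)^{-r}$. Also $G_{m_P}\sim Am_P^{-r}$. Altogether, (12) yields

$$E_d|\hat d-d|^r\le\big(B/A+\varepsilon(d)\big)G_{n,P},\qquad\varepsilon\ge0,\quad\int_0^1\varepsilon\le C\theta+o(1).$$

A random shift makes this bound uniform in $d$. Draw $U$ uniformly from $[0,\sqrt\theta]$ and run the procedure for $d'=(d+U)/(1+\sqrt\theta)$. A point $x'$ is sampled at $(1+\sqrt\theta)x'-U$, truncated to $[0,1]$, which preserves its side of the change-point. The density of $d'$ is at most $2/\sqrt\theta$. After transforming back, the risk at every $d$ is at most $(B/A+C\sqrt\theta+o(1))G_{n,P}$. Letting $\theta\downarrow0$ completes the proof of Theorem 1. □

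**4. Unknown models and confidence intervals.** Now let the response at $x$ be real, with an unknown distribution function $F_x$. Assume that, for some $C_0,\alpha>0$,

$$\sup_y|F_x(y)-F_{x'}(y)|\le C_0|x-x'|^\alpha\qquad\text{if }x,x'\le d\text{ or }x,x'>d. \tag{13}$$

Assume also that $F_-=F_d$ differs from $F_+=\lim_{x\downarrow d}F_x$. The quantities $L_i$, $\Xi$, $A$ and $B$ refer to this pair.

Fix $P\ge2$ and set

$$n_0=\lfloor n^{1/3}\rfloor,\qquad\ell=\lceil\log^2n\rceil,\qquad K=\lceil\log^3n\rceil,\qquad\eta=(\log n)^{-5}.$$

Let $N$ be the largest integer with $P(N+2K+2)(K+2\ell)+n_0(n_0+1)\le n$, so that $N(K+1)\sim n/P$. Take nested partitions of the real line into $J_n\le\log n$ intervals $(a,b]$, called *bins*, which together generate the Borel sets.

The procedure maintains at most $K+1$ disjoint intervals $I=[a,b)$. Each has a mesh $\lambda_I$, and $\sum_I|I|/\lambda_I\le N$. It starts from $[0,1)$ with mesh $1/N$.

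- Step 1. As part of the first stage, take $n_0$ responses at each site $i/n_0$, $0\le i\le n_0$. Choose the two adjacent sites whose empirical distribution functions $\hat F_-,\hat F_+$ are farthest apart in supremum norm. They bound the *pilot interval*. The *fitted model* gives a bin $D$ the probabilities $\tilde f_\pm(D)=(\hat F_\pm(D)+\eta)/(1+\eta J_n)$.

- Step 2. At each stage, cover each $I$ by a lattice of half-open blocks of length $\lambda_I$, with a fresh uniform offset. Take $\ell$ responses at both ends of each nonempty intersection of a block with $I$. Take $K$ further responses in each block, moving any point outside $I$ to the nearest end of $I$. Before the last stage, these $K$ points divide the block equally. At the last stage, they are the rescaled design of a rule whose average risk under the fitted model is within a factor $1+1/n$ of the fitted $b_K$.

- Step 3. Label each endpoint as left or right of $d$. Outside the open pilot interval, use its position. Inside, use whichever of $\hat F_\pm$ is nearer to its empirical distribution function. Select the intersection whose ends are labeled left and right, in that order, and stop with $\hat d=0$ unless there is exactly one. Let $\Lambda_j$ be the length of the block selected at stage $j$.

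- Step 4. If $j<P$, compute $\phi_0,\dots,\phi_K$ under the fitted model from the $K$ binned responses of that block. The new intervals are its cells, intersected with $I$. Cell $k$ receives the mesh
$$\frac{\Lambda_j}{N(K+1)}\sum_i\frac{\phi_i}{\phi_k}.$$
If $j=P$, apply the rule of Step 2 to the selected block and truncate the estimate to $[-1,2]$.

The new meshes again satisfy $\sum_I|I|/\lambda_I\le N$. Each stage therefore has at most $N+2K+2$ blocks, and the budget is respected.

Let $z_t$ be a $t$-quantile of the error of the last-stage rule on $[0,1)$, under the fitted model and a uniform change-point.

THEOREM 2. *Fix $P\ge2$ and $r>0$. The following statements hold uniformly over $d\in[0,1)$ and over all models satisfying* (13) *with given $C_0$, $\alpha$ and $F_-\ne F_+$. None of these is known to the procedure.*

(a) $E|\hat d-d|^r\le(1+o(1))A^{P-1}B(P/n)^{Pr}$.

(b) *For $0<t<1$, the interval $[\hat d-\Lambda_Pz_{1-t/2},\ \hat d-\Lambda_Pz_{t/2}]$ has length $O_p(n^{-P})$ and coverage tending to $1-t$.*

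(c) *Suppose that the last stage instead uses equispaced points and the fitted posterior mean for a uniform prior on the block. Then*

$$(n/P)^P(\hat d-d)\xrightarrow{d}\Xi_1\cdots\Xi_{P-1}\bigg(\frac{\sum_iiL_i}{\sum_iL_i}+U\bigg),$$

*where the $\Xi_j$ are copies of $\Xi$, $U$ is uniform on $(-\frac12,\frac12)$, and $\Xi_1,\dots,\Xi_{P-1},(L_i),U$ are independent.*

REMARK. The class contains model (1), so the constant in (a) is optimal by Theorem 1.

Condition (13) holds for the stump model with any error distribution. It also holds for regression functions that are Lipschitz on each side of the jump, when the errors have a bounded density. For other errors, adding an independent standard normal variable to each response produces a bounded density, and the theorem applies to the smoothed model. The rate $n^P$ is thus attained throughout the homoscedastic model of Lan, Banerjee and Michailidis (2009), with no moment condition.

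**5. Concluding remarks.** The one-stage constant $B$ is determined to any accuracy by (6), but we have no general closed form for it. One might expect it to be the limiting Bayes risk of the equispaced design. This is false in general.

To see this, take $r=1$ and binary responses with $F_-\{0\}=1$ and $F_+\{0\}=3/5$. Use an equispaced grid with $k$ responses per site. In grid units, the distance from $d$ to the first site showing a 1 has limiting posterior density $(1-a)a^i$ on $[i,i+1)$, $i\ge0$, where $a=(3/5)^k$. Its mean absolute deviation from the median is $163/120$ for $k=1$ and $43/64$ for $k=2$. Pairing the points doubles the spacing, but $43/32<163/120$, so pairing is better. We do not know whether equispacing is optimal in the last stage for normal errors.

Two further questions are not settled here. Theorem 1 gives the risk within a constant factor when $P$ is a sufficiently small fraction of $n$, but it gives no exact constant when $n/P$ stays bounded. Also, adaptation to an unknown model has been proved only for fixed $P$.

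## APPENDIX

PROOF OF PROPOSITION 1. Appending a zero weight shows that $G_{m+1}\le G_m$. By (3),

$$G_m(w)=\sum_kw_kE\Big(\sum_iw_iL^s_{i-k}\Big)^r.$$

Equal weights give the upper bound in (4). The $k$th expectation in this sum equals $s\,\partial G_m(w)/\partial w_k$. At a minimizer it is therefore the same for all $k$ with $w_k>0$, which proves (5). Keeping only the term $i=k$ in (5) gives $w_k^r\le G_m$.

For the lower bound, let $\mu=\|\Xi\|_{r\vee1}$. Let $v$ be the vector of ones with $\mu$ added to the first entry and $\mu$ added to the last, and put $a_k=E(\sum_iv_iL^s_{i-k})^r$.

Given $L_{-k},\dots,L_{m-k}$, the two remaining tails of $\Xi$ are $L_{-k}^s$ and $L_{m-k}^s$ times variables whose $L^{r\vee1}$ norms are at most $\mu$. The conditional Jensen and Minkowski inequalities give $A\le a_k$. On the other hand, for some $\varrho<1$,

$$a_k\le E(\Xi+\mu L^s_{-k}+\mu L^s_{m-k})^r\le A+C(\varrho^k+\varrho^{m-k}).$$

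This follows from (2), using subadditivity if $r\le1$ and Minkowski's inequality otherwise. Hence $G_m(v)=\sum_kv_ka_k\le A(m+c)$, with constants depending only on $r$ and $\rho_0$. For a probability vector $w$, (3) and Hölder's inequality give

$$A\le\sum_kw_ka_k\le G_m(w)^sG_m(v)^{1-s}.$$

Rearranging proves (4). □

PROOF OF PROPOSITION 2. We first prove (b). Cut each of the $J$ intervals at every $(K+1)$st design point inside it. This gives at most $m/(K+1)+J$ intervals $I$, each with at most $K$ design points in its interior. Given $d\in I$, the other points carry no information. By rescaling, $I$ contributes at least $b_K(\int_Ih)^{1+r}$. Summing and using convexity proves (b). In particular, $h=1$ gives $\liminf m^rR_{m,1}\ge B\ge b_0>0$.

For the reverse inequality, cover $[0,1)$ by $N+1$ lattice blocks of length $1/N$ with a uniform offset. Take $\ell$ responses at each interior block boundary. Put a rescaled, nearly optimal $K$-point design in each block, truncating points to $[0,1]$. Select a block by maximum likelihood from the boundary responses, and use the estimate from that block, which we may assume lies in its closure.

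By (2), the selection is wrong by $i$ blocks with probability at most $2\rho^{\ell i}$, and the error is then at most $(i+1)/N$. The position of $d$ in its own block is uniform. Hence $\limsup m^rR_{m,1}$ is at most the right side of (6). This proves (6) and $B<\infty$. Taking $\ell=\lceil\sqrt K\rceil$ and $K\to\infty$ completes (a).

On $\{\rho\le\rho_0\}$, the constants $A$ and $B$ are bounded by (2) and (6). By (4) and (6), they are the uniform limits of $(K+1)^rG_K$ and $(K+1)^rb_K$. Each $b_K$ is uniformly continuous because the loss is bounded. So is each $G_K$, because $G_K(w)^s=\|\sum_kw_kp_k^s\|_{1+r}$ and $\|p^s-q^s\|_{1+r}\le\|p-q\|_1^s$. This proves (c). □

PROOF OF LEMMA 3.1. By monotonicity, we may assume that $\sum_jm_j=n$. Let $a\ge n/P$ be the largest stage size and $b$ another one. Replace them by $\lfloor a/2\rfloor$ and $\lceil a/2\rceil+b$. By (4), the product of the two new factors is at most $Ca^{-r}G_a$.

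If $b<M$ and $n/P$ is large, this is at most $G_MG_a$, and both new sizes are at least $M$. Repeating the operation until no size is below $M$ proves the first claim.

For an optimal allocation, the same comparison gives $G_b\le Ca^{-r}$. Hence $b+c\ge a/C$, and the second claim follows. □

PROOF OF LEMMA 3.2. By homogeneity, assume that $\int h=1$. Let $w_k$ be the mass of cell $k$, and define $\beta\ge2$ by $(\beta/2)^r=(1+r)A$. Call a cell *heavy* if $w_k>\beta/m$, and let $\omega$ be the total mass of the heavy cells. Cut them into intervals with masses $\omega_l\in[\beta/(2m),\beta/m]$, $l\ge1$. Let $g_l$ be the restriction of $h\Phi$ to the $l$th interval, and let $g_0$ be its restriction to the other cells. Then

$$\int V(g_0)\,dy\ge(1-\omega)^{1+r}G_m\ge(1-(1+r)\omega)G_m,$$

while

$$\sum_{l\ge1}\int V(g_l)\,dy=\sum_{l\ge1}\omega_l^{1+r}\ge\omega\Big(\frac\beta{2m}\Big)^r\ge(1+r)\omega G_m.$$

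Adding these gives the first inequality.

The pieces of $h$ have been intersected with at most $3m$ intervals. By (3) with $t=1/2$, each resulting piece $I'$ contributes at most

$$(\beta/m)^{r+1/2}\,E\,\Xi^{r+1/2}\Big(\int_{I'}h\Big)^{1/2}$$

to $\int\sum_lH(g_l)\,dy$. The second inequality now follows from (9) and (4). □

PROOF OF LEMMA 3.3. The bound on the weights in Proposition 1 gives, for $j<P$,

$$S_j\le S_{j-1}\sum_kw_k\bar\phi_k\le\frac CmS_{j-1}\sum_k\phi_k. \tag{14}$$

Since $\bar\phi_k^t\le\sum_ie^{-\kappa t|i-k|}\phi_i^t$, identity (3) gives

$$\int\bar\phi_k^t\Big(\sum_i\phi_i\Big)^{1+r-t}dy\le C,\qquad t\in\{\tfrac12,1\}. \tag{15}$$

Let $\zeta_j$ be the sum of the terms with $l\le j$ in (11). Then

$$h_j=(h_{j-1}-\zeta_{j-1})\Phi_j+\zeta_{j-1}\bar\Phi_j,\qquad\zeta_j=\zeta_{j-1}\bar\Phi_j+\theta^{P-j}e_j.$$

By convexity, the first identity implies

$$S_j^{1+r}\le\Big(S_{j-1}\sum_kw_k\phi_k\Big)^{1+r}+(1+r)S_j^r\int\zeta_{j-1}\bar\Phi_j.$$

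Integrate over the responses of stage $j$. The first term gives $G_{m_j}S_{j-1}^{1+r}$. By (14) and (15), the integral of $S_j^r\int\zeta_{j-1}\bar\Phi_j$ is at most $CG_{m_j}S_{j-1}^r\int\zeta_{j-1}$.

Let $v_j$, $u_j$ and $\chi_j$ be the integrals of $V(h_j)$, $S_j^r\int\zeta_j$ and $H(h_j)$ over the first $j$ stages, each divided by $\Pi_j$. Using $e_j\le h_j$, we obtain

$$v_j\le v_{j-1}+Cu_{j-1},\qquad u_j\le Cu_{j-1}+\theta^{P-j}v_j,$$

with $v_0\le1+C\theta$ and $u_0\le\theta^Pv_0$. For small $\theta$, induction gives

$$v_j\le v_0+4C\sum_{i<j}\theta^{P-i}\le2,\qquad u_j\le4\theta^{P-j}.$$

This proves the first claim. Finally, $h_j\le h_{j-1}\bar\Phi_j$, (14), (15) with $t=1/2$, and (9) give

$$\chi_j\le C(m^{-1/2}\chi_{j-1}+v_{j-1}).$$

Since $\chi_0=v_0$, the second claim follows for large $m$. □

PROOF OF LEMMA 3.4. Constants in this proof may depend on $\theta$, so (14) holds also for $j=P$. Under $d$, extend the likelihood ratios of stage $j$ to a full copy of $(L_i)$, independent of the earlier stages. Let $T_j$ and $\Xi_j$ be the corresponding values of $T$ and $\Xi$. Then (14) gives $W_j\le CW_{j-1}\Xi_j/m$.

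We claim that, for every $x$ between $d$ and $\xi$,

$$\bar\Phi_j(x)\ge e^{-\kappa T_j}\Phi_j(\xi). \tag{16}$$

Suppose that the cell indices of $\xi$ and $d$ differ by $i\ge0$. If $i\le T_j$, then (16) follows from the definition of the envelope. If $i>T_j$, then $\Phi_j(\xi)<e^{-\kappa i}\Phi_j(d)\le\bar\Phi_j(x)$.

Let $l\le P-1$ be the largest index for which $d$ and $\xi$ share a piece of $h_l$. Then $e_l$ is constant between them. Keep only the $l$th term of (11), and use (16) and $e_P(\xi)\ge e_P(d)$. For $x$ between $d$ and $\xi$, this gives

$$h_P(x)\ge\theta^{P-l}e_P(d)\prod_{j>l}e^{-\kappa T_j}.$$

Integrating over $x$ and using the recursion for $W_j$, we obtain

$$\Gamma\le D_l:=W_l\prod_{j=l+1}^P\frac{Ce^{\kappa T_j}\Xi_j}m.$$

If $l=P-1$, then $\Gamma^r1(\Gamma>\tau W)\le D_{P-1}^{r+1/2}(\tau W)^{-1/2}$. By (10), this case contributes at most

$$Cm^{-r}(m\tau)^{-1/2}\bar EW^r=o(G_{n,P}),$$

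since $\bar EW^r\le\int V(h_{P-1})\,dy\le C\Pi_{P-1}$.

If $l\le P-2$, then $\Gamma\ge\delta_{l+1}$, so $\Gamma^r\le D_l^{r+1/2}\delta_{l+1}^{-1/2}$. We bound the mean of this for each fixed $l$ and sum. The distance $\delta_{l+1}$ is determined by $d$ and the first $l$ stages. Its power $-1/2$ has integral at most $3|I'|^{1/2}$ over a piece $I'$ of $h_{l+1}$. By (9) and Lemma 3.3,

$$\bar E\big[W_l^{r+1/2}\delta_{l+1}^{-1/2}\big]\le3\int S_l^{r+1/2}\sum_{I'}\Big(\int_{I'}h_l\Big)^{1/2}dy\le C\sqrt m\,\Pi_l.$$

Also $\Pi_l\le(Cm^r)^{P-l}G_{n,P}$. By (10) and independence, the total contribution of these cases is at most

$$C\sqrt m\,G_{n,P}\sum_{i\ge2}(Cm^{-1/2})^i=o(G_{n,P}).\qquad\square$$

PROOF OF THEOREM 2. Since $|\hat d-d|\le2$, we may discard events whose probability is smaller than every power of $1/n$. We use the inequality of Massart (1990): the empirical distribution function of $k$ observations satisfies $\Pr(\sup|\hat F-F|>t)\le2e^{-2kt^2}$.

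We may thus condition on a pilot sample in which every empirical distribution function is within $\eta/4$ of the truth. For large $n$, (13) shows that the pilot interval contains $d$. It also shows that $F_\pm$, and every $F_x$ with $|x-d|\le1/n_0$, are within $\eta/2$ of the $\hat F_\pm$ on their side.

Each label is then wrong with conditional probability at most $2e^{-\ell/C}$, so we may replace the labels by the correct ones. Moreover, for these $x$ and every bin $D$,

$$F_x(D)\le\hat F_\pm(D)+\eta\le(1+\eta\log n)\tilde f_\pm(D). \tag{17}$$

The same bound holds for $F_\pm(D)$. Hence the fitted pair is within $o(1)$, in total variation, of the binned pair $F_\pm$. By sufficiency, the binned pair is equivalent to the pair whose densities are the $\nu$-conditional expectations of $f_\pm$ given the bins. These converge to $f_\pm$ in $L^1(\nu)$ by the martingale convergence theorem. The fitted $\rho$ therefore tends to $\rho$, and Proposition 2(c) shows that the fitted constants $\tilde A,\tilde B$ tend to $A,B$.

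With correct labels, the output depends only on the pilot sample, the offsets and the $PK$ binned responses in the selected blocks. These responses are all taken within $1/N\le1/n_0$ of $d$. By (17), their joint law with the offsets is at most

$$(1+\eta\log n)^{PK}=1+o(1)$$

times the law obtained by drawing the responses from the fitted model. In particular, the two laws are within $o(1)$ in total variation. It suffices to argue under the latter law.

At each stage, the fresh offset makes the position of $d$ in its block uniform and independent of the past. Moving a point to an end of $I$ does not change its side of $d$. Hence, before the final truncation,

$$\hat d-d=\Lambda_PZ,\qquad\Lambda_P=\frac1N\prod_{j=1}^{P-1}\frac{\tilde\Xi_j}{N(K+1)}, \tag{18}$$

where $Z,\tilde\Xi_1,\dots,\tilde\Xi_{P-1}$ are independent. Here $Z$ is the error of the last-stage rule under a uniform change-point. Each $\tilde\Xi_j$ is distributed as $\sum_{i=-k}^{K-k}\tilde L_i^s$, where $(\tilde L_i)$ is the fitted likelihood ratio process and $k$ is uniform on $\{0,\dots,K\}$.

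We have $E\tilde\Xi_j^r\le\tilde A$ and $E|Z|^r\le(1+1/n)\tilde B(K+1)^{-r}$. Truncation can only reduce the error, so (18) proves (a).

The law of $Z$ is continuous, because the rule takes finitely many values and the change-point is uniform. By Markov's inequality, its quantiles $z_t$ are $O(1/K)$, and truncation has vanishing probability. Thus (18) proves (b).

In (c), $(K+1)Z$ is distributed as $U+\sum_ii\tilde L_i/\sum_i\tilde L_i$, with sums over $-k\le i\le K-k$. Both $k$ and $K-k$ tend to infinity in probability. The total variation convergence above implies that any finite set of the $\tilde L_i$ converges in law to the corresponding $L_i$. By (2) and Markov's inequality, the tails of $\sum_i\tilde L_i^s$ and $\sum_i|i|\tilde L_i$ are uniformly small in probability. So each $\tilde\Xi_j$ and $(K+1)Z$ converge in law to the stated limits, and (c) follows from (18). □
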